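# The cost of approximate Wardrop equilibria: sharp dependence on game size and latency class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Jiang proved that, in nonatomic congestion games with polynomial latencies of degree $d$, an $\epsilon$-approximate equilibrium costs within a factor $1\pm\sqrt{d\epsilon}+O_d(\epsilon)$ of an exact equilibrium. We improve the leading constant for every finite game size and find its optimal value. With $k$ populations and $m$ resources, the extreme ratios are
$$1\pm\cos\Big(\frac{\pi}{p+1}\Big)\sqrt{d\epsilon}+o(\sqrt\epsilon),\qquad p=\min\{k,\lceil m/2\rceil\}.$$
For games of unrestricted size, we determine both extreme ratios for every $\epsilon$ and every scale-invariant latency class containing the constants. We also determine both ratios on single-commodity networks with $n$ vertices, closing a gap left by Kleer and Schäfer.

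## 1. Introduction

A nonatomic congestion game has a finite set $E$ of resources and finitely many populations. Population $i$ has a demand $r_i>0$ and a nonempty family of strategies $S\subseteq E$. Resource $e$ has a continuous, nonnegative, nondecreasing latency function $\ell_e(\cdot)$ on $[0,\infty)$.

A flow $f$ splits each demand among its strategies and induces loads $x_e$. A strategy $S$ has latency $\sum_{e\in S}\ell_e(x_e)$, and the social cost is $C(f)=\sum_e x_e\ell_e(x_e)$. In a routing game, the strategies of a population (a commodity) are the simple paths from its source to its sink in a directed multigraph.

A flow is an *$\epsilon$-NE* if every used strategy has latency at most $1+\epsilon$ times the minimum for its population. A $0$-NE is a *Nash flow*. Throughout, $\epsilon>0$, $f$ is a Nash flow with $C(f)>0$, and $f'$ is an $\epsilon$-NE of the same game. For a family of games, **Best** and **Worst** are the infimum and supremum of $C(f')/C(f)$. We write $C_{f'}(f)$ for the cost of $f$ at the latencies induced by $f'$.

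### 1.1 Previous results

Cheng and Jiang [CJ] determined Best and Worst over all games whose latencies are polynomials of degree at most $d$ with nonnegative coefficients. Their formulas give
$$\mathrm{Best}=1-\sqrt{d\epsilon}+O_d(\epsilon),\qquad \mathrm{Worst}=1+\sqrt{d\epsilon}+O_d(\epsilon).\tag{1}$$
Their unified lower bound (Theorem 3.2 of [CJ]) also allows a side condition $C_{f'}(f)\ge(1-\tau)C(f)$. Their matching games grow without bound as $\epsilon\to0$. On single-commodity networks, they match Worst along a sequence of values of $\epsilon$.

For larger $\epsilon$, their upper bound coincides with earlier bounds of Christodoulou, Koutsoupias and Spirakis [CKS] and Takalloo and Kwon [TK]. Wu and Möhring [WM] have a related $O(\sqrt\epsilon)$ estimate for Lipschitz latencies.

For arbitrary latencies and a single commodity, two results are known.

- On series-parallel networks of depth $h$, $\mathrm{Best}=1/(1+h\epsilon)$. This value is approached on a chain of $h$ pairs of parallel edges [CJ, §3.5].
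- Kleer and Schäfer [KS] proved the upper bound $(1+\epsilon)/(1-q\epsilon)$ for $q\epsilon<1$, where $q$ counts the backward edges of an alternating path. On $n$ vertices, $q\le n-3$. Their matching examples have $n$ even and $q=n/2-1$.

### 1.2 New results

For real $d\ge1$, let $\mathcal E_d$ be the class of latency functions satisfying
$$\ell(qx)\ge q^d\ell(x)\qquad(x\ge0,\ 0\le q\le1).$$
It contains the polynomials of degree at most $d$ with nonnegative coefficients, and all concave latencies.

**Theorem 1 (game size).** *Let $k,m\ge1$ and $p=\min\{k,\lceil m/2\rceil\}$. Over games with at most $k$ populations, at most $m$ resources and latencies in $\mathcal E_d$, as $\epsilon\to0$,*
$$\mathrm{Best}=1-\cos\Big(\frac{\pi}{p+1}\Big)\sqrt{d\epsilon}+O_{m,d}(\epsilon^{2/3}),$$
$$\mathrm{Worst}=1+\cos\Big(\frac{\pi}{p+1}\Big)\sqrt{d\epsilon}+O_{m,d}(\epsilon^{2/3}).$$
*If $k\le\lceil m/2\rceil$, the errors are $O_{m,d}(\epsilon)$. The matching games use only constants and multiples of $x^d$, so for integer $d$ the same formulas hold for polynomials of degree at most $d$.*

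*Moreover, every game in this family satisfies*
$$1-\frac{\gamma}{1-\gamma}\le\frac{C(f')}{C(f)}\le\frac{1+\epsilon}{1-\gamma},\qquad \gamma=\cos\Big(\frac\pi{k+1}\Big)\sqrt{d\epsilon}+m\cdot m!\,\epsilon,\tag{2}$$
*provided $\gamma<1$. On $n$-vertex networks whose commodities share a source, $m\cdot m!$ can be replaced by $n^2$. For such networks, the constant $\cos(\pi/(k+1))$ is sharp in both directions on a series-parallel graph with $2k$ vertices.*

Thus the constant $1$ in (1) becomes $0,\ \tfrac12,\ 0.707\ldots,\ 0.809\ldots$ for $p=1,2,3,4$. For every fixed number of resources, even with arbitrarily many populations, this strictly improves both bounds of [CJ] for all sufficiently small $\epsilon$. The error term must depend on the size, because (1) is tight when the size is unrestricted.

The second theorem extends the exact bounds of [CJ] from polynomials to general latency classes. Call a class $\mathcal L$ *admissible* if it contains the nonnegative constants and is closed under $\ell(x)\mapsto a\ell(bx)$ for $a,b>0$. Define
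$$\psi(q)=\sup\Big\{1-\frac{\ell(qx)}{\ell(x)}:\ \ell\in\mathcal L,\ x>0,\ \ell(x)>0\Big\},\qquad 0\le q\le1.$$
Consider finite lists of pairs $(w_i,q_i)$ with $w_i\ge0$, $\sum w_i\le1$ and $q_i\in[0,1]$. For $0<\tau\le1$, define the following suprema over such lists:
$$B(\epsilon,\tau)=\sup\Big\{\sum w_iq_i\psi(q_i):\ \sum w_i\psi(q_i)\le\tau,\ \ \sum w_i(1+\epsilon-q_i)\psi(q_i)\le\epsilon\Big\},$$
$$W(\epsilon)=\sup\Big\{\sum w_iq_i\psi(q_i):\ \sum w_iq_i\le\frac1{1+\epsilon},\ \ \sum w_i(1-q_i)\psi(q_i)\le\frac{\epsilon}{1+\epsilon}\Big\}.$$

**Theorem 2 (latency class).** *For every admissible $\mathcal L$ and every $\epsilon>0$, over all games with latencies in $\mathcal L$,*
$$\mathrm{Best}=1-B(\epsilon,1),\qquad \mathrm{Worst}=\Big(\frac1{1+\epsilon}-W(\epsilon)\Big)^{-1},$$
*where $1/0=\infty$. Under the side condition $C_{f'}(f)\ge(1-\tau)C(f)$, the infimum is $1-B(\epsilon,\tau)$. All these values are unchanged if the games are restricted to single-commodity acyclic networks.*

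In particular, the polynomial upper bound of [CJ] is tight on single-commodity networks for every $\epsilon$. Characterizations for general latency classes were known for the price of anarchy [R, Bi], whose benchmark is the social optimum.

**Theorem 3 (one commodity).** *Let $n\ge3$. Over single-commodity networks with at most $n$ vertices and arbitrary latencies,*
$$\mathrm{Best}=\frac1{1+(n-1)\epsilon},\qquad 
\mathrm{Worst}=\begin{cases}\dfrac{1+\epsilon}{1-(n-3)\epsilon}&\text{if }(n-3)\epsilon<1,\\[1ex] \infty&\text{otherwise.}\end{cases}$$

In Theorem 3, the new parts are the lower bound on general networks and the examples matching the upper bound of [KS].

**Idea of Theorem 1.** In a game of bounded size, a latency change much larger than one population's absolute tolerance must be caused by populations with larger tolerances. The interaction between populations is therefore strictly triangular. This leads to the constant $\cos(\pi/(p+1))$, familiar from the Haagerup–de la Harpe bound for nilpotent operators [HH]. A linear independence argument then shows that $p$ interacting scales require $2p-1$ resources.

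## 2. Preliminaries

Let $x,x'$ be the load vectors of $f,f'$. Let $\ell,\ell'$ be the corresponding vectors of resource latencies; primes never denote derivatives. With all operations coordinatewise, put
$$z=x'-x,\qquad y=\ell'-\ell,\qquad \bar\ell=\max(\ell,\ell'),\qquad M=\langle x,\bar\ell\rangle,\qquad N=\langle x,|y|\rangle.$$
By monotonicity, $z_ey_e\ge0$. Also $y_e=0$ whenever $z_e=0$.

Let $L'_i$ be the minimum strategy latency of population $i$ under $f'$, and let $\Delta_i=\epsilon L'_i$ be its *tolerance*. Since $\sum r_iL'_i\le\langle x,\ell'\rangle=C_{f'}(f)$, we have
$$\sum_i r_i\Delta_i\le\epsilon M,\qquad C(f')\le(1+\epsilon)\langle x,\ell'\rangle.\tag{3}$$
The Nash condition gives $\langle z,\ell\rangle\ge0$. Hence we have the standard inequalities (see [CJ, §2.2])
$$0\le\sum_e|z_e||y_e|=\langle z,y\rangle\le\langle z,\ell'\rangle\le\epsilon\langle x,\ell'\rangle.\tag{4}$$

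Now $C(f')-C(f)=\langle x,y\rangle+\langle z,\ell'\rangle\ge-N$. Also $C(f')\le(1+\epsilon)M$ and $M\le C(f)+N$. So for $0\le\gamma<1$,
$$N\le\gamma M\quad\Longrightarrow\quad 1-\frac\gamma{1-\gamma}\le\frac{C(f')}{C(f)}\le\frac{1+\epsilon}{1-\gamma}.\tag{5}$$

For latencies in $\mathcal E_d$,
$$x_e|y_e|\le d\,\bar\ell_e|z_e|.\tag{6}$$
Indeed, if the two loads on $e$ are $a<b$, then $|y_e|\le\bar\ell_e(1-(a/b)^d)\le d\bar\ell_e(b-a)/b$, and $x_e\le b$.

We write $s_+=\max(s,0)$. For $t\ge0$, the function $s\mapsto(s-t)_+$ is superadditive on $[0,\infty)$.

**Reduced costs.** In a network with a common source, delete the vertices unreachable from the source. Let $D,D'$ be the distances from the source under $\ell,\ell'$. For $e=(v,w)$, put
$$\rho_e=\ell_e+D(v)-D(w),\qquad \rho'_e=\ell'_e+D'(v)-D'(w).$$
Both are nonnegative, and $\rho_e=0$ if $x_e>0$. Along any path used by commodity $i$ in $f'$, the sum of the $\rho'_e$ is at most $\Delta_i$.

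## 3. Proof of Theorem 1

### 3.1 Large latency changes need large tolerances

Put $K=m!$. The next lemma uses a cone decomposition of the kind found in integer programming proximity theorems [CGST].

**Lemma 4.** *There is a finite family of triples $(\lambda_c,u^c,b_c)$, with $\lambda_c>0$, $u^c\in\mathbb Z^E$, $\|u^c\|_\infty\le K$ and $b_c\ge0$, such that:*

(a) *$|z_e|=\sum_c\lambda_c|u^c_e|$ for every $e$;*

(b) *$\sum_e|u^c_e||y_e|\le b_c$ and $|\langle u^c,\bar\ell\rangle|\le b_c$ for every $c$;*

(c) *$\sum_c\lambda_c(b_c-Kt)_+\le\sum_ir_i(\Delta_i-t)_+$ for every $t\ge0$.*

*Proof.* A *swap* is a triple $a=(i,S,S')$ such that population $i$ uses $S$ in $f$ and $S'$ in $f'$. Put
$$g_a=f_{i,S}f'_{i,S'}/r_i,\qquad v_a=\mathbf 1_{S'}-\mathbf 1_S,\qquad \Delta_a=\Delta_i.$$
The masses $g_a$ of population $i$ sum to $r_i$. The two equilibrium conditions give
$$\langle v_a,\ell\rangle\ge0,\qquad \langle v_a,\ell'\rangle\le\Delta_a.\tag{7}$$
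Let $A$ be the $\{0,\pm1\}$-matrix with columns $v_a$. Then $Ag=z$, so $g$ lies in the pointed polyhedral cone
$$\{h\ge0:\ (Ah)_e\ge0\text{ if }z_e\ge0,\ \ (Ah)_e\le0\text{ if }z_e\le0\}.$$
Write $g$ as a positive combination of generators $h^c$ of extreme rays, and discard those with $Ah^c=0$. This gives $\sum_c\lambda_ch^c\le g$ and $\sum_c\lambda_cAh^c=z$.

Suppose $h^c$ has support of size $s$. By extremality, there are $s-1$ rows of $A$ that vanish on $h^c$ and are linearly independent on its support. Some row does not vanish on $h^c$, so $s\le m$. By Cramer's rule, we may scale $h^c$, adjusting $\lambda_c$, so that its nonzero entries are absolute values of $(s-1)\times(s-1)$ minors of $A$. The empty minor is $1$. Then $h^c$ is integral and $\sum_ah^c_a\le m\,(m-1)!=K$.

Put $u^c=Ah^c$ and $b_c=\sum_ah^c_a\Delta_a$. Every nonzero $u^c_e$ has the sign of $z_e$. This gives (a), and also $\langle u^c,y\rangle=\sum_e|u^c_e||y_e|$. By (7), $\langle u^c,\ell\rangle\ge0$ and
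$$\langle u^c,\ell\rangle+\sum_e|u^c_e||y_e|=\langle u^c,\ell'\rangle\le b_c.$$
Since $|\bar\ell-\ell|\le|y|$, both parts of (b) follow.

Finally, $(b_c-Kt)_+\le\sum_ah^c_a(\Delta_a-t)_+$. Multiplying by $\lambda_c$ and summing gives (c). ∎

**Lemma 5.** *For every $t\ge0$,*
$$\sum_e|z_e|\,(|y_e|-Kt)_+\le\sum_ir_i(\Delta_i-t)_+.$$
*On an $n$-vertex network with a common source, this holds with $n$ in place of $K$.*

*Proof.* The numbers $|u^c_e|$ are integers. So superadditivity and Lemma 4(b) give
$$\sum_e|u^c_e|(|y_e|-Kt)_+\le(b_c-Kt)_+.$$
Sum with weights $\lambda_c$, and apply (a) and (c).

In a network, $z$ is a signed circulation. Decompose it into simple cycles that traverse edges with $z_e>0$ forward and edges with $z_e<0$ backward. Backward edges have $x_e>0$, and hence $\rho_e=0$. The distances cancel around a cycle $Q$, so
$$\sum_{e\in Q}|y_e|=\sum_{\text{forward}}(\rho'_e-\rho_e)-\sum_{\text{backward}}\rho'_e\le\sum_{\text{forward}}\rho'_e.$$
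Since $Q$ has at most $n$ edges,
$$\sum_{e\in Q}(|y_e|-nt)_+\le\sum_{\text{forward}}(\rho'_e-t)_+.$$
Summing over the weighted cycles gives
$$\sum_e|z_e|(|y_e|-nt)_+\le\sum_ex'_e(\rho'_e-t)_+\le\sum_ir_i(\Delta_i-t)_+.$$
The last step is superadditivity along each path used by $f'$. ∎

### 3.2 The cosine inequality

For an integer $p\ge1$, put $\phi=\pi/(p+1)$ and $\sigma_j=\sin(j\phi)$. Then
$$\sigma_0=\sigma_{p+1}=0,\qquad \sigma_{j-1}+\sigma_{j+1}=2\sigma_j\cos\phi.\tag{8}$$

**Lemma 6.** *Let the latencies lie in $\mathcal E_d$, and let $p\ge1$ be any integer. Write $x=x^1+\dots+x^p$ with $x^j\ge0$, and put $M_j=\langle x^j,\bar\ell\rangle$. Suppose that vectors $|y|\ge w^1\ge\dots\ge w^p=0$ satisfy*
$$\langle|z|,w^j\rangle\le\epsilon\sum_{i>j}M_i\qquad(1\le j<p).\tag{9}$$
*Then*
$$\sum_{j=1}^p\langle x^j,w^j\rangle\le\cos\Big(\frac{\pi}{p+1}\Big)\sqrt{d\epsilon}\,M.$$

*Proof.* For $1\le j\le p$, put $\alpha_j=\sigma_{j+1}/\sigma_j$ and $\beta_j=\sigma_{j-1}/\sigma_j$. These are nonnegative, and
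$$\alpha_j+\beta_j=2\cos\phi,\qquad \beta_1=0,\qquad \alpha_j\beta_{j+1}=1\quad(j<p).$$
The sequence $\alpha_j=\cos\phi+\sin\phi\cot(j\phi)$ is decreasing, so $\beta_j$ is increasing. Let $\delta=\sqrt{\epsilon/d}$.

Resources with $z_e=0$ have $w^j_e=0$ for all $j$. Fix a resource with $z_e\ne0$ and omit the subscript $e$. Put $X_j=\sum_{i\le j}x^i\le x$ and $s_j=w^j-w^{j+1}\ge0$. Summation by parts and the AM–GM inequality give
$$2\sum_jx^jw^j=2\sum_{j<p}X_js_j\le\frac{\delta}{|z|}\sum_{j<p}\alpha_jX_j^2s_j+\frac{|z|}{\delta}\sum_{j<p}\beta_{j+1}s_j.\tag{10}$$

Since $\alpha_jX_j^2\le x\sum_{i\le j}\alpha_ix^i$, the first term on the right is at most
$$\frac{\delta x}{|z|}\sum_i\alpha_ix^iw^i\le\delta\,\frac{x|y|}{|z|}\sum_i\alpha_ix^i\le\delta d\,\bar\ell\sum_i\alpha_ix^i,$$
where the last step is (6). Summed over resources, this is at most $\sqrt{d\epsilon}\sum_i\alpha_iM_i$.

For the second term, $\sum_{j<p}\beta_{j+1}s_j=\sum_{j<p}(\beta_{j+1}-\beta_j)w^j$. By (9), the sum of the second terms over all resources is at most
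$$\frac\epsilon\delta\sum_{j<p}(\beta_{j+1}-\beta_j)\sum_{i>j}M_i=\sqrt{d\epsilon}\sum_i\beta_iM_i.$$
Add the two estimates, and use $\alpha_i+\beta_i=2\cos\phi$ and $\sum_i M_i=M$. ∎

### 3.3 The bound in terms of populations

Since $\cos(\pi/(k+1))$ increases with $k$, we may assume there are exactly $k$ populations. Order them so that $\Delta_1\le\dots\le\Delta_k$. Let $x^j$ be the load vector of population $j$ under $f$, and put $w^j=(|y|-K\Delta_j)_+$.

We have $r_i\Delta_i\le\epsilon\langle x^i,\ell'\rangle\le\epsilon M_i$. So Lemma 5 with $t=\Delta_j$ gives (9). With $t=\Delta_k$ it gives $w^k=0$. Every strategy has at most $m$ resources, so
$$\sum_j\langle x^j,|y|-w^j\rangle\le\sum_jmr_jK\Delta_j\le mK\epsilon M.$$
Lemma 6 now yields
$$N\le\Big(\cos\Big(\frac\pi{k+1}\Big)\sqrt{d\epsilon}+mK\epsilon\Big)M.$$
By (5), this proves (2). On a common-source network, both $K$ and the bound on the size of a strategy can be taken to be $n$, which gives the term $n^2\epsilon$.

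### 3.4 The bound in terms of resources

In this subsection the number of populations is arbitrary. Implied constants depend only on $m$ and $d$, and $\epsilon$ is small in terms of $m$ and $d$.

Call a resource $e$ *heavy* if $x_e|y_e|>\epsilon^{2/3}M$. The other resources contribute at most $m\epsilon^{2/3}M$ to $N$. A heavy resource $e$ has three properties.

**(H1)** $|y_e|>\epsilon^{2/3}\bar\ell_e>0$.

This follows from $x_e\bar\ell_e\le M$ and $\bar\ell_e\ge|y_e|>0$.

**(H2)** Some index $c=c(e)$ in Lemma 4 has $u^c_e\ne0$ and $b_c<dK\epsilon^{1/3}\bar\ell_e$.

Indeed, (6) and Lemma 4(a) give
$$\epsilon^{2/3}M<d\bar\ell_e|z_e|\le dK\bar\ell_e\sum_{c:\,u^c_e\ne0}\lambda_c.$$
Lemma 4(c) with $t=0$, together with (3), gives $\sum_c\lambda_cb_c\le\epsilon M$. Take the smallest $b_c$ among the indices with $u^c_e\neq0$.

**(H3)** $\bar\ell_e<Km\epsilon^{1/3}\|\bar\ell\|_\infty$.

Indeed, Lemma 5 with $t=\max_i\Delta_i$ gives $|y_e|\le K\max_i\Delta_i\le Km\epsilon\|\bar\ell\|_\infty$. Now apply (H1).

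**Choosing scales.** Put $\Lambda=dK\epsilon^{-1/3}$. Select a heavy resource with the largest value $s=\bar\ell_e$, remove all heavy resources of value at least $s/\Lambda$, and repeat until none remain. List the selected resources as $e_1,\dots,e_J$, in increasing order of their values $s_1,\dots,s_J$. Then $s_j<s_{j+1}/\Lambda$, and the value of every heavy resource lies in some interval $[s_j/\Lambda,s_j]$.

**Claim.** $2J+1\le m$.

*Proof.* Assume $J\ge1$. Let $e_{J+1}$ be a resource of value $s_{J+1}=\|\bar\ell\|_\infty$. For $j\le J$, write $U_j=u^{c(e_j)}$. By the construction, (H2), (H3) and Lemma 4(b),
$$s_j=O(\epsilon^{1/3})\,s_{j+1},\qquad |\langle U_j,\bar\ell\rangle|=O(\epsilon^{1/3})\,s_j\qquad(j\le J).\tag{11}$$
For $i<j\le J$, (H1) and (H2) give
$$|y_{e_j}|>\epsilon^{2/3}\Lambda s_i=dK\epsilon^{1/3}s_i>b_{c(e_i)}.$$
By Lemma 4(b) and integrality, $U_i$ vanishes at coordinate $e_j$. On the other hand, $U_j$ does not vanish there.

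We show that the $2J+1$ vectors $U_1,\dots,U_J,\mathbf 1_{e_1},\dots,\mathbf 1_{e_{J+1}}$ are linearly independent. Suppose not. Then there is a nontrivial integer relation
$$\sum_{i\le J}\mu_iU_i=\sum_{i\le J+1}\nu_i\mathbf 1_{e_i}.$$
Since $J\le m$ and all entries are integers bounded by $K$, only finitely many families of vectors can occur for a given $m$. So the coefficients can be chosen bounded in terms of $m$ alone.

Set $\mu_{J+1}=0$, and let $j$ be the largest index with $(\mu_j,\nu_j)\ne(0,0)$. Then $\nu_j\ne0$. This is immediate for $j=J+1$. For $j\le J$, coordinate $e_j$ of the relation reads $\mu_j(U_j)_{e_j}=\nu_j$, so $\nu_j=0$ would force $\mu_j=0$.

Take the inner product of the relation with $\bar\ell$. By (11),
$$s_j\le|\nu_j|s_j\le\sum_{i<j}|\nu_i|s_i+\sum_{i\le\min(j,J)}|\mu_i|\,|\langle U_i,\bar\ell\rangle|=O(\epsilon^{1/3})\,s_j.$$
Since $s_j>0$, this is impossible for small $\epsilon$. ∎

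**Applying the cosine inequality.** Partition $E$ into the sets
$$G_j=\{e:s_{j-1}<\bar\ell_e\le s_j\},\qquad 1\le j\le J+1,$$
where $s_0=-1$ and $s_{J+1}=\|\bar\ell\|_\infty$. Let $x^j$ be $x$ restricted to $G_j$. Put $w^j=(|y|-Km\epsilon s_j)_+$ for $j\le J$, and $w^{J+1}=0$.

For $1\le j\le J$ and every strategy $S$ of population $i$,
$$(\Delta_i-m\epsilon s_j)_+\le\epsilon\sum_{e\in S:\ \bar\ell_e>s_j}\bar\ell_e.$$
Multiply by $f_{i,S}$ and sum over $i$ and $S$. Lemma 5 with $t=m\epsilon s_j$ then gives (9).

Every heavy resource $e$ lies in some $G_j$ with $j\le J$ and $s_j\le\Lambda\bar\ell_e$. For it,
$$|y_e|-w^j_e\le Km\epsilon\Lambda\bar\ell_e=dK^2m\epsilon^{2/3}\bar\ell_e.$$
Lemma 6 therefore gives
$$N\le\Big(\cos\Big(\frac\pi{J+2}\Big)\sqrt{d\epsilon}+(dK^2m+m)\epsilon^{2/3}\Big)M.$$
By the claim, $J+1\le\lceil m/2\rceil$. Together with (5) and §3.3, this proves the bounds in Theorem 1. It remains to show that they are sharp.

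### 3.5 Matching games

For $p=1$, the cosine is zero and $f'=f$ suffices. Let $p\ge2$. We use $p$ populations and $2p-1$ resources: $e_1,\dots,e_p$ and *bypasses* $o_1,\dots,o_{p-1}$. Population $1$ has the single strategy $\{e_1\}$. Population $j\ge2$ chooses between
$$\{e_j,e_{j-1}\}\qquad\text{and}\qquad\{e_j,o_{j-1}\}.$$
With $\sigma_j$ as in (8) and a small $\delta>0$, put
$$r_j=\sigma_j\delta^j,\qquad a_j=\sigma_j\delta^{-j}.$$

We define two games. In the "$-$" game, $f$ uses no bypass, and in $f'$ every population $j\ge2$ takes its bypass. In the "$+$" game these flows are interchanged.

In both games, $o_j$ has constant latency $a_j$ and $e_p$ has constant latency $a_p$. For $j<p$, the latency of $e_j$ at load $s$ is $a_j(s/x_{e_j})^d$, where $x_{e_j}$ is its load under $f$. Under $f$, all strategies of a population have equal latency, so $f$ is a Nash flow.

For $j<p$, the load on $e_j$ changes between $r_j$ and $r_j+r_{j+1}$. Hence, with implied constants depending on $p$ and $d$,
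$$y_{e_j}=a_j\Big[\Big(1+\delta\frac{\sigma_{j+1}}{\sigma_j}\Big)^{\pm d}-1\Big]=\pm d\delta^2a_{j+1}(1+O(\delta)).$$
Under $f'$, the two strategies of population $j+1$ differ in latency by $|y_{e_j}|$. Each has latency at least $a_{j+1}(1-O(\delta))$. So $f'$ is an $\epsilon$-NE if we take $\delta=\sqrt{\epsilon/d}\,(1-H\sqrt\epsilon)$, with $H=H(p,d)$ large enough and $\epsilon$ small.

The costs satisfy
$$C(f)=\sum_{j\le p}\sigma_j^2+O(\delta),$$
$$C(f')-C(f)=\sum_{j<p}r_jy_{e_j}+O(\delta^2)=\pm d\delta\sum_{j<p}\sigma_j\sigma_{j+1}+O(\delta^2).$$
Multiplying the recurrence (8) by $\sigma_j$ and summing gives $\sum\sigma_j\sigma_{j+1}=\cos\phi\sum\sigma_j^2$. Therefore
$$\frac{C(f')}{C(f)}=1\pm\cos\Big(\frac\pi{p+1}\Big)\sqrt{d\epsilon}+O(\epsilon).$$

**A common-source realization.** Take vertices $v_0,\dots,v_{p-1},t_1,\dots,t_p$. Let $e_j=(v_{j-1},t_j)$. For $j<p$, let $o_j=(v_{j-1},v_j)$ and add an edge $(t_j,v_j)$ of latency zero. This graph is series-parallel between $v_0$ and $t_p$.

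Commodity $j$ travels from $v_0$ to $t_j$. In both flows it first takes $o_1,\dots,o_{j-2}$ and then behaves as above. The loads on the edges $e_j$ are unchanged, and $f$ is still a Nash flow.

Under $f'$, the additional path choices save commodity $j$ at most $\sum_{i\le j-2}|y_{e_i}|=O(\delta^3a_j)$. Both social costs increase by $O(\delta^2)$. The error terms absorb these changes. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 The bounds

**Lower bound.** Rescale the latencies so that $C(f)=1$. Following [CJ], put $T=1-\langle x,\ell'\rangle$. The side condition says $T\le\tau$, and it always holds for $\tau=1$. By (4),
$$C(f')\ge1-T+\langle z,y\rangle,\qquad \langle z,y\rangle\le\epsilon(1-T).\tag{12}$$
If $T\le0$, then $C(f')\ge1$ and we are done. So assume $T>0$.

The sums below run over resources with $y_e<0$. For these, put $q_e=x'_e/x_e<1$, so that $0<|y_e|\le\psi(q_e)\ell_e$. Let $T_0=\sum x_e|y_e|\ge T$, and set
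$$w_e=\frac T{T_0}\cdot\frac{x_e|y_e|}{\psi(q_e)}\le x_e\ell_e.$$
Then
$$\sum w_e\le1,\qquad \sum w_e\psi(q_e)=T,\qquad \sum w_e(1-q_e)\psi(q_e)\le\langle z,y\rangle.$$
By the second inequality in (12), this list is feasible for $B(\epsilon,\tau)$. By the first,
$$C(f')\ge1-\sum w_eq_e\psi(q_e)\ge1-B(\epsilon,\tau).$$

**Upper bound.** Let $Z=(1+\epsilon)\langle x,\ell'\rangle\ge C(f')$. We may assume $Z>0$. The sums now run over resources with $y_e>0$. For these, put $q_e=x_e/x'_e<1$, so that $0<y_e\le\psi(q_e)\ell'_e$. Set
$$w_e=\frac{x'_ey_e}{Z\psi(q_e)}\le\frac{x'_e\ell'_e}{Z}.$$
Then $\sum w_e\le1$ and $\sum w_eq_e\le\langle x,\ell'\rangle/Z=1/(1+\epsilon)$. By (4),
$$\sum w_e(1-q_e)\psi(q_e)\le\frac{\langle z,y\rangle}Z\le\frac\epsilon{1+\epsilon}.$$
The list is thus feasible for $W(\epsilon)$, and its objective value is $\sum x_ey_e/Z$. Since $\psi\le1$, we have $W(\epsilon)\le1/(1+\epsilon)$. Therefore
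$$C(f)\ge\langle x,\ell'\rangle-\sum x_ey_e\ge Z\Big(\frac1{1+\epsilon}-W(\epsilon)\Big)\ge C(f')\Big(\frac1{1+\epsilon}-W(\epsilon)\Big).$$

### 4.2 Matching networks

Take a feasible list for either program. Delete pairs with $w_i=0$ or $q_i\in\{0,1\}$, which contribute nothing to the objective. Multiply the weights by a factor slightly below $1$, so that all constraints become strict.

By admissibility, choose $h_i\in\mathcal L$ with $h_i(1)=1$ and $1-h_i(q_i)$ arbitrarily close to $\psi(q_i)$. Using continuity of $h_i$, move each $q_i$ to a nearby rational $a_i/b\in(0,1)$, with a common denominator $b$. Put $t_i=1-h_i(q_i)$.

The constraints then hold strictly with $t_i$ in place of $\psi(q_i)$. The quantity
$$F=\sum_iw_iq_it_i$$
is arbitrarily close to the original objective value. So it suffices to realize the ratio $1-F$ for the first program, and $(1/(1+\epsilon)-F)^{-1}$ for the second. We use one commodity of unit demand.

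**Best.** We combine Pigou chains of the kind used in [CJ, §3.4]. A link of type $i$ consists of two parallel edges, a variable edge of latency $(w_i/b)h_i(\cdot)$ and an edge of constant latency $w_i/b$. Put $b$ links of each type in series, followed by an edge of constant latency $1-\sum w_i$. Using all the variable edges is a Nash flow $f$ of cost $1$.

For $f'$, split the demand into $b$ equal groups. Among the links of type $i$, group $g$ takes the variable edge exactly in links $g,\dots,g+a_i-1$ modulo $b$. Each variable edge of type $i$ then has load $q_i$.

Every used path has latency $1-F$. The shortest path has latency $1-\sum w_it_i$, which is also $C_{f'}(f)$. The constraint $\sum w_i(1+\epsilon-q_i)t_i\le\epsilon$ says precisely that $f'$ is an $\epsilon$-NE. The constraint $\sum w_it_i\le\tau$ is the side condition. The cost ratio is $1-F$.

**Worst.** Fix $\theta\in[0,1]$, to be chosen below. We build one gadget for each type. Drop the index $i$, so that $q=a/b$.

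The gadget has vertices $(r,j)$ for $0\le r\le b$ and $0\le j\le b-a$. Its source is $(0,0)$ and its sink is $(b,b-a)$. Whenever both endpoints exist, it has

- a *variable* edge $(r,j)\to(r+1,j)$;
- a *bypass* edge $(r,j)\to(r+1,j+1)$, of constant latency $\theta w(1-t)/b$;
- an edge $(r,j)\to(r,j+1)$ of latency zero.

We describe the two flows as random paths.

- For $f$, choose a uniformly random binary word of length $b$ with $b-a$ ones. Take a variable edge for each zero and a bypass edge for each one.
- For $f'$, choose a uniformly random binary word $\omega$ of length $b-1$ with $b-a$ ones. Let $j_r$ be the number of ones among its first $r$ letters. Take the variable edges leaving $(r,j_r)$ for $r=0,\dots,b-1$, joined by zero-latency edges where necessary.

In the first experiment, letter $r+1$ is zero with probability $q$. Conditional on this, the remaining letters are distributed as $\omega$. Hence $x_e=qx'_e$ on every variable edge.

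Delete the variable edges with $x'_e=0$. Give each remaining one the latency function $s\mapsto(w/b)h(s/x'_e)$, which lies in $\mathcal L$. Its latency is $w(1-t)/b$ under $f$ and $w/b$ under $f'$.

Every path through the gadget has exactly $b$ variable or bypass edges, of which at most $b-a$ are bypass edges. Under either flow, a bypass edge is no slower than a variable edge. So the paths of $f$ are shortest under both flows. Their latency under $f'$ is
$$w\big(q+\theta(1-q)(1-t)\big),$$
and under $f$ it is smaller by $wqt$. Every path used by $f'$ has latency $w$ under $f'$.

Put the gadgets in series. Append two parallel edges of constant latencies $\theta(1-\sum w_i)$ and $1-\sum w_i$, used by $f$ and $f'$ respectively. Then $f$ is a Nash flow, and every path used by $f'$ has latency $1$. The shortest latency under $f'$ is an affine function $L'(\theta)$ with
$$L'(0)=\sum w_iq_i<\frac1{1+\epsilon},\qquad L'(1)=1-\sum w_i(1-q_i)t_i>\frac1{1+\epsilon}.$$
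Choose $\theta$ so that $L'(\theta)=1/(1+\epsilon)$. Then $f'$ is an $\epsilon$-NE with $C(f')=1$, and $C(f)=1/(1+\epsilon)-F>0$. Both networks constructed in this subsection are acyclic. ∎

### 4.3 Two consequences

For integer $d$, both $\mathcal E_d$ and the polynomials of degree at most $d$ have $\psi(q)=1-q^d$. So the exact formulas of [CJ] for general games hold throughout $\mathcal E_d$. In particular, concave latencies have the same Best and Worst as affine latencies, for every $\epsilon$.

Theorem 2 also identifies the classes for which the cost is uniformly stable.

**Corollary 7.** *Let $\mathcal L$ be admissible and $\psi_*=\lim_{q\uparrow1}\psi(q)$. As $\epsilon\to0$, $\mathrm{Best}\to1-\psi_*$ and $\mathrm{Worst}\to1/(1-\psi_*)$. In particular, they tend to $1$ if and only if $\psi$ is continuous at $1$.*

*Proof.* The function $\psi$ is nonincreasing, and $\psi(1)=0$. A feasible list for either program satisfies $\sum w_i(1-q_i)\psi(q_i)\le\epsilon$. Splitting it at $q=1-\eta$ bounds its objective by $\psi(1-\eta)+\epsilon/\eta$, for any $\eta\in(0,1)$.

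Conversely, the single pair $(1/(1+\epsilon),q)$ is feasible for both $B(\epsilon,1)$ and $W(\epsilon)$ when $q$ is close enough to $1$. So both are at least $\psi_*/(1+\epsilon)$. Hence both tend to $\psi_*$. ∎

## 5. Proof of Theorem 3

Let $s$ and $t$ be the source and sink. Let $L,L'$ be the shortest $s$–$t$ latencies under $f,f'$, and put $\Delta=\epsilon L'$. Then
$$L'/L\le C(f')/C(f)\le(1+\epsilon)L'/L.\tag{13}$$

We use alternating paths, as in [LRTW, KS]. Let $g,g'$ be the load vectors of two flows of the same positive value. Then there is a simple $s$–$t$ path in the underlying undirected graph whose forward edges have $g_e\ge g'_e$ and $g_e>0$, and whose backward edges have $g_e<g'_e$.

To see this, suppose the set of vertices reachable from $s$ by such steps omits $t$. Edges leaving this set have $g_e\le g'_e$, strictly when $g_e>0$, and at least one has $g_e>0$. Edges entering it have $g_e\ge g'_e$. The two net flows across the cut then differ, a contradiction.

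Along any such path, the distances telescope to give
$$L'-L=\sum_{\text{forward}}(y_e+\rho_e-\rho'_e)-\sum_{\text{backward}}(y_e+\rho_e-\rho'_e).\tag{14}$$

**Best.** Take $(g,g')=(x',x)$. A forward edge has $y_e\ge0$ and $\rho'_e\le\Delta$, so it contributes at least $-\Delta$ to (14). A backward edge has $y_e\le0$ and $\rho_e=0$, so it contributes at least $0$. Thus $L'\ge L-(n-1)\epsilon L'$, and (13) gives the lower bound. The chain of $n-1$ pairs of parallel edges in [CJ, §3.5] has $n$ vertices and approaches this bound.

**Worst: the upper bound of [KS].** Take $(g,g')=(x,x')$. Now forward edges contribute at most $0$, and backward edges at most $\Delta$. No flow enters $s$ or leaves $t$, so the first and last edges are forward. Thus $L'\le L+(n-3)\epsilon L'$, and (13) gives the upper bound.

**Worst: matching networks.** For $n=3$, take two parallel edges of constant latencies $1$ and $1+\epsilon$.

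For $n\ge4$, let $h=n-2$ and $\eta>0$, and use unit demand. The vertices are $s,v_1,\dots,v_h,t$. The edges are $(s,v_i)$ and $(v_i,t)$ for all $i$, together with zero-latency edges $(v_i,v_{i+1})$ for $i<h$.

Each edge at $s$ or $t$ has latency $\tfrac12$ up to load $1/h$, and is linear beyond that load. The slopes are chosen so that
$$\ell_{(s,v_i)}\Big(\frac1{h-1}\Big)=\frac12+(h-i)\eta,\qquad \ell_{(v_i,t)}\Big(\frac1{h-1}\Big)=\frac12+(i-1)\eta.$$
In particular, $(s,v_h)$ and $(v_1,t)$ have constant latency $\tfrac12$.

Let $f$ send $1/h$ along each path $s\,v_i\,t$. All paths then have latency $1$, so $f$ is a Nash flow of cost $1$.

Let $f'$ send $1/(h-1)$ along each path $s\,v_i\,v_{i+1}\,t$. Under $f'$, the path $s\,v_i\cdots v_j\,t$ has latency $1+(n-3+j-i)\eta$. So $L'=1+(n-3)\eta$, and every used path has latency $L'+\eta$. Hence $f'$ is an $\epsilon$-NE exactly when
$$\eta\le\epsilon\big(1+(n-3)\eta\big).$$

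If $(n-3)\epsilon<1$, take $\eta=\epsilon/(1-(n-3)\epsilon)$. The cost ratio is then $(1+\epsilon)/(1-(n-3)\epsilon)$. Otherwise every $\eta>0$ is allowed, and the ratio is unbounded. ∎
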